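\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Identifying Preferences and Unobserved Menus From Repeated Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a population whose members have stable but different rankings of $n$
alternatives, and who choose repeatedly from random menus that the analyst
never sees. Menus are drawn independently from a common distribution about
which nothing is known, and there are no covariates. We show that, for
$n\geq4$, observing $n(n-1)/2$ choices per person is always as informative as
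observing infinitely many, and that no smaller number has this property. Under
mild support conditions, these data point identify both the entire
distribution of rankings and the entire distribution of menus. Identification
extends to several forms of dependence between preferences and menus. When the
menu distribution varies generically over time, $2n-1$ choices suffice.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation and outline}

Consider an analyst who sees what people choose but not what they choose from.
An individual has a ranking $d$ of $n$ alternatives, faces a menu $A$, and
picks its best element $d(A)$. If rankings have distribution $Q$ and menus are
drawn independently from $\pi$, then alternative $a$ has market share
\begin{equation}
\lambda(a)=\sum_{d}Q(d)\rho_{d}^{\pi}(a),\qquad
\rho_{d}^{\pi}(a)=\pi(\{A:d(A)=a\}). \label{cross}
\end{equation}
An alternative may have a small share because few people like it, or because
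few people encounter it. Welfare and counterfactual analysis depend on which
is the case.

Shares alone cannot settle the matter: every $Q$ explains every $\lambda$ if
$\pi$ puts mass $\lambda(a)$ on the singleton $\{a\}$. Epstein and Patel (2024)
describe exactly which $Q$s survive when the analyst has partial prior
information about menus. Their answer is a polytope that shrinks as this
information improves. But even knowing $\pi$ typically leaves $Q$ unidentified
(Azrieli and Rehbeck 2023). Indeed, for $n\geq4$, so does knowing the choice
probabilities from every menu (Fishburn 1998).

We ask whether data can replace prior information about menus altogether. We
keep the model (\ref{cross}), leave $Q$ and $\pi$ unknown, and let each
individual be observed $T$ times, with the same ranking and a newly drawn menu
each time. The data are then
\begin{equation}
\lambda_{T}(a_{1},\dots,a_{T})=\sum_{d}Q(d)\prod_{t=1}^{T}\rho_{d}^{\pi}(a_{t}).
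\label{panel}
\end{equation}
No menu is ever recorded. There are no prices, instruments, observed changes
in the feasible set, or functional forms.

Theorem \ref{thm-main} solves the identification problem for this model. For
$n\geq4$, and for \emph{every} $Q$ and $\pi$, the sharp identified set stops
shrinking by
\[
T=\binom{n}{2},
\]
and this length cannot be reduced. If each set of alternatives is ranked on top
by someone, and each binary menu sometimes occurs, then the identified set is
the single point $(Q,\pi)$. For example, with five alternatives, ten choices
per person determine the probabilities of all $120$ rankings and all $31$
menus. If the first of these two conditions is maintained and $\pi$ is
arbitrary, then the analyst learns everything that she could learn by observing
menus and choices together forever.

General results on finite mixtures would require $2\,n!-1$ periods, or $239$ in
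the example. The saving comes from an elementary consequence of maximization:
those who rank a set of alternatives on top choose from it at least as often as
anyone else. The proof uses only this property, and so it also covers some
models in which menus depend on preferences. Section \ref{sec-dep} describes
these. It also identifies the joint distribution of preferences and menus when
there are $K$ latent classes, each with its own $Q$ and $\pi$. Section
\ref{sec-conclude} treats menu distributions that change over time, and small
but arbitrary departures from independence.

All results concern identification from the population distribution
$\lambda_{T}$. We make no claims about sample sizes, and we maintain throughout
that individuals maximize stable rankings.

\subsection{Related literature}

Barseghyan et al (2021) and Epstein and Patel (2024) use one choice per person,
allow menus to depend on preferences, and obtain partial identification. Our
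benchmark is the case that the latter call menu-homogeneity, though we do not
restrict the common menu distribution. Azrieli and Rehbeck (2023) study
(\ref{cross}) when $\pi$ is observed. Building on Shapley (1971), they note
that the vectors $\rho_{d}^{\pi}$ are the extreme points of the core of a convex
capacity. That observation is our starting point. In their terms, a
cross-section reveals the mean of a measure on the extreme points of a known
core. We ask how many moments determine such a measure when the core is unknown.

Existing point identification results use other variation or other
restrictions. Abaluck and Adams-Prassl (2021) use product characteristics and
specific models of consideration. Dardanoni et al (2020) recover the
distribution of cognitive types from three choice occasions, given a functional
form for consideration. Dardanoni et al (2023) use joint choices from a
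collection of observed menus. Aguiar and Kashaev (2025) give a nonparametric
panel result under the timing opposite to ours: each person's menu is fixed and
her preferences are redrawn. They recover the distribution of menus and the
choice probabilities conditional on menus. Kops et al (2026) characterize
identification of the distribution of abstract types, which on one occasion
cannot outnumber the alternatives. They obtain sufficient conditions for several
occasions from Kruskal's (1977) theorem. To our knowledge, no earlier result
recovers unrestricted distributions of both rankings and menus from choices
alone, or determines the length of panel needed to do so.

Formally, (\ref{panel}) is a mixture with $r=n!$ components. For general
mixtures, $2r-1$ draws suffice and are needed in the worst case (Vandermeulen
and Scott 2019). The improvement under linear independence due to Vandermeulen
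and Saitenmacher (2022) saves at most a factor of order $n$ here. The generic
results of Allman, Matias and Rhodes (2009) do not apply directly, because
components that come from a common $\pi$ form a null set when $n\geq3$. We do
borrow their way of applying Kruskal's theorem in section \ref{sec-time}. In the
symmetric case, the number $\binom{n}{2}$ is familiar as the degree of the
Vandermonde polynomial; Heged\"{u}s and K\'{a}rolyi (2023) show that it is the
number of hyperplanes needed to cover all but one vertex of the permutohedron.
Removing one hyperplane at a time is a standard device in interpolation (the
``Horace method'' of Hirschowitz (1985)). The new step is a sign argument that
compares two unknown supports and yields the exact threshold.

\section{Identification from repeated choices}

\subsection{Preliminaries}

The set of alternatives $X$ has $n\geq2$ elements, $\A$ is the collection of all
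its nonempty subsets, and $\D$ is the set of all strict rankings of $X$. A
\emph{top set} of $d\in\D$ consists of its $j$ best alternatives, for some $j$.
Let $U(d)$ be the collection of top sets of $d$. For $x\in\R^{X}$, write
$x(S)=\sum_{a\in S}x_{a}$.

Given $\pi\in\Delta(\A)$, let $f_{\pi}(S)=\pi(\{A:A\cap S\neq\varnothing\})$ be
the probability that something in $S$ is available. Since
$1-f_{\pi}(X\setminus B)=\sum_{A\subset B}\pi(A)$, M\"{o}bius inversion recovers
$\pi$ from $f_{\pi}$. The difference $f_{\pi}(S)-\rho_{d}^{\pi}(S)$ is the
probability of the menus that meet $S$ and from which $d$ chooses outside $S$.
Therefore,
\begin{equation}
\rho_{d}^{\pi}(S)\leq f_{\pi}(S),\quad\text{with equality if }S\in U(d).
\label{top}
\end{equation}
In particular, $\rho_{d}^{\pi}$ is determined by the values of $f_{\pi}$ on
$U(d)$.

Say that $\pi$ \emph{charges pairs} if $\pi(\{a,b\})>0$ for all $a\neq b$. If
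$S\notin U(d)$, then $d$ prefers some $b\notin S$ to some $a\in S$, and so
\begin{equation}
f_{\pi}(S)-\rho_{d}^{\pi}(S)\geq\pi(\{a,b\}). \label{strict}
\end{equation}
Thus, when $\pi$ charges pairs, equality in (\ref{top}) characterizes top sets,
and the $n!$ vectors $\rho_{d}^{\pi}$ are distinct.

\subsection{Rationalization}

A \emph{structure} is a pair $(Q,\pi)\in\Delta(\D)\times\Delta(\A)$. It
\emph{rationalizes} $\lambda_{T}$ if (\ref{panel}) holds. The sharp identified
set consists of all structures that do so. Each structure induces a distribution
of individual choice probabilities,
\[
\mu_{Q,\pi}=\sum_{d}Q(d)\,\delta_{\rho_{d}^{\pi}},
\]
which is a measure on the simplex $\Delta(X)$. The entries of $\lambda_{T}$ are
the integrals of the monomials of degree $T$ under this measure. Coordinates sum
to one on the simplex. Hence \emph{observing $T$ periods is the same as
observing the integral of every polynomial of degree at most $T$}. In
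particular, no panel can reveal more than $\mu_{Q,\pi}$.

Say that $Q$ is \emph{rich} if every $S\subset X$ is a top set of some ranking in
its support. Full support is sufficient but far from necessary.\footnote{By the
theorems of Dilworth and Sperner, $\binom{n}{\lfloor n/2\rfloor}$ suitably
chosen rankings are enough.} Finally, define
\[
\tau(1)=0,\qquad\tau(2)=3,\qquad\tau(3)=4,\qquad
\tau(n)=\binom{n}{2}\ \text{ for }n\geq4.
\]

\subsection{A characterization}

\begin{thm}\label{thm-main}
Let $(Q,\pi)$ be any structure, and let it generate $\lambda_{T}$ with
$T\geq\tau(n)$.
\begin{enumerate}
\item[(a)] A structure $(Q',\pi')$ rationalizes $\lambda_{T}$ if and only if
$\mu_{Q',\pi'}=\mu_{Q,\pi}$.

\item[(b)] If $Q$ and $Q'$ are rich, then $(Q',\pi')$ rationalizes $\lambda_{T}$
if and only if $\pi'=\pi$ and $Q'$ and $Q$ induce the same joint distribution of
$(d(A))_{A\in\supp\pi}$.

\item[(c)] If $Q$ is rich and $\pi$ charges pairs, then $(Q,\pi)$ is the only
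structure that rationalizes $\lambda_{T}$. When $\pi$ has full support, richness
of $Q$ is also necessary for this uniqueness.
\end{enumerate}
Moreover, $\tau(n)$ is the smallest length for which (a) or (c) holds: for every
$T<\tau(n)$, there are two distinct structures, with full supports on both $\D$
and $\A$, that generate the same $\lambda_{T}$.
\end{thm}

Part (a) says that $\tau(n)$ periods are as good as infinitely many, with no
support or genericity assumptions. It also describes the sharp identified set.
Assign to each atom $w$ of $\mu=\mu_{Q,\pi}$ a nonempty set $D_{w}$ of rankings,
the sets being disjoint, and impose the linear conditions
\[
Q'(D_{w})=\mu(w),\qquad\rho_{d}^{\pi'}=w\ \text{ for all }d\in D_{w}.
\]
The identified set is the union of the resulting polytopes over the finitely
many assignments.

In part (b), $\pi$ is unrestricted. For instance, all menus might contain a
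default option, or have a minimum size. The objects identified there are exactly
those that an infinite panel would reveal \emph{if menus were observed}. In part
(c), the competing structures need not satisfy either support condition.

\medskip

The proof rests on a statement about moments. Let $Y$ be a set of $m$
coordinates, and let $H=\{x\in\R^{Y}:x(Y)=s\}$ for some $s$. Call a finite set
$W\subset H$ \emph{ranked} if each $w\in W$ admits a ranking of $Y$ such that
\[
w(S)=\max_{x\in W}x(S)\quad\text{for every top set }S\text{ of that ranking.}
\]
By (\ref{top}), the support of $\mu_{Q,\pi}$ is ranked. The \emph{slice} of $W$
at $x_{a}=c$ is $\{w\in W:w_{a}=c\}$, viewed as a subset of
$\R^{Y\setminus\{a\}}$. We use two facts, verified in the appendix.
\begin{enumerate}
\item[(R1)] If $W$ is ranked, then so are its subsets, its slices, and $-W$.
\item[(R2)] Each point of a ranked set $W$ maximizes some coordinate over $W$,
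and minimizes some coordinate over $W$.
\end{enumerate}

Below, measures are nonnegative and have finite support. Write
$\mu\sim_{T}\mu'$ if $\mu$ and $\mu'$ give the same integral to every polynomial
of degree at most $T$. Say that they have a \emph{common floor} $l\in\R^{Y}$ if
every $x$ in either support satisfies $x\geq l$, with $x_{b}=l_{b}$ for some $b$.

\begin{prop}\label{prop-moments}
Let $\mu$ and $\mu'$ be measures on $H$, each having ranked support.
\begin{enumerate}
\item[(i)] If they have a common floor and $\mu\sim_{\binom{m}{2}}\mu'$, then
$\mu=\mu'$.
\item[(ii)] If $\mu\sim_{\tau(m)}\mu'$, then $\mu=\mu'$.
\end{enumerate}
\end{prop}

The next lemma turns a counterexample with $m$ coordinates into one with $m-1$.

\begin{lem}\label{lem-reduce}
Let $m\geq2$. Let $\mu\neq\mu'$ be measures on $H$ with ranked supports $W$ and
$W'$, whose coordinatewise maxima are $u$ and $u'$. Suppose that
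$\mu\sim_{T}\mu'$, where either $T\geq\lfloor3m/2\rfloor$, or there is a common
floor and $T\geq\lfloor3m/2\rfloor-1$. Then, for some $a\in Y$ and
$c\in\{u_{a},u_{a}'\}$, there are measures $\widetilde{\mu}\neq\widetilde{\mu}'$,
carried by the slices of $W$ and $W'$ at $x_{a}=c$, such that
\[
\widetilde{\mu}\sim_{T-(m-1)}\widetilde{\mu}'.
\]
If $u\neq u'$, then $m-1$ can be replaced by $m-2$.
\end{lem}

\noindent\textbf{Proof:} The measures have equal mass and are distinct, so both
are nonzero. Partition $Y$ into
\[
I=\{a:u_{a}'>u_{a}\},\qquad E=\{a:u_{a}'=u_{a}\},\qquad J=\{a:u_{a}'<u_{a}\}.
\]
After interchanging the two measures if necessary, assume $|J|\leq|I|$.

\emph{Step 1: the hyperplanes $x_{a}=u_{a}'$, $a\in E\cup J$, cover both
supports.} Let
\[
p(x)=\prod_{a\in Y}(u_{a}'-x_{a}),\qquad g(x)=\prod_{a\in J}(u_{a}'-x_{a}).
\]
By (R2), $pg$ vanishes on $W'$. It is nonnegative on $W$, because the factors
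indexed by $J$ are squared and $u_{a}'\geq u_{a}\geq x_{a}$ for the others. Its
degree is $m+|J|\leq\lfloor3m/2\rfloor$. If there is a common floor $l$, then $p$
agrees on $W\cup W'$ with
\[
p(x)-(-1)^{m}\prod_{a\in Y}(x_{a}-l_{a}),
\]
which has degree at most $m-1$. So under either hypothesis
$\int pg\,d\mu=\int pg\,d\mu'=0$, and hence $pg$ vanishes on $W$.

The factors indexed by $I$ are strictly positive on $W$. Therefore
\[
r(x)=\prod_{a\in E\cup J}(u_{a}'-x_{a})
\]
vanishes on $W$; in particular, $E\cup J\neq\varnothing$. Now $r$ is nonnegative
on $W'$ and has degree at most $m\leq T$. Hence $r$ vanishes on $W'$ too.

\emph{Step 2: isolating one hyperplane.} List $E\cup J$ as $a_{1},\dots,a_{k}$,
with the elements of $J$ last, and let $H_{j}=\{x\in H:x_{a_{j}}=u_{a_{j}}'\}$.
Set $e_{j}=1$ if $a_{j}\in E$ and $e_{j}=2$ if $a_{j}\in J$. Then each
$(u_{a_{j}}'-x_{a_{j}})^{e_{j}}$ is nonnegative on $W\cup W'$.

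We bound $D=e_{1}+\dots+e_{k-1}$. If $J\neq\varnothing$, then
$D=|E|+2|J|-2\leq m-2$, because $|J|\leq|I|$. If $J=\varnothing$, then
$D=m-|I|-1$. Thus $D\leq m-1$ always, and $D\leq m-2$ when $u\neq u'$.

By Step 1, the disjoint sets $P_{j}=H_{j}\setminus\bigcup_{i<j}H_{i}$ cover
$W\cup W'$. Let $j$ be the last index for which the restrictions of $\mu$ and
$\mu'$ to $P_{j}$ differ, and put
\[
h(x)=\prod_{i<j}(u_{a_{i}}'-x_{a_{i}})^{e_{i}}.
\]
Let $\widetilde{\mu}$ and $\widetilde{\mu}'$ be the restrictions of $h\mu$ and
$h\mu'$ to $P_{j}$. They are nonnegative, and they differ because $h$ has no zero
on $P_{j}$. Further, $h$ vanishes on $P_{i}$ for $i<j$, and $\mu=\mu'$ on $P_{i}$
for $i>j$. Consequently $\widetilde{\mu}-\widetilde{\mu}'=h(\mu-\mu')$. Since
$\deg h\leq D$, it follows that $\widetilde{\mu}\sim_{T-D}\widetilde{\mu}'$.
\hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Proposition \ref{prop-moments}:} We prove both parts by
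induction on $m$. For $m=1$, $H$ is a point and equality of masses suffices. Let
$m\geq2$, and assume both parts for $m-1$. We may take both measures to be
nonzero.

(i) If $m=2$, then both supports lie in a set of at most two points on the line
$H$, namely those with $x_{b}=l_{b}$ for some $b$. Mass and mean determine a
measure on such a set.

Let $m\geq3$. Suppose first that, for some $a$, $x_{a}=l_{a}$ throughout one of
the supports. Since $x_{a}-l_{a}$ is nonnegative on both supports and has the same
integral under both measures, it vanishes on both. Delete coordinate $a$ and apply
(ii) for $m-1$, noting that $\tau(m-1)\leq\binom{m}{2}$.

Otherwise $u_{a}>l_{a}$ and $u_{a}'>l_{a}$ for all $a$. Suppose $\mu\neq\mu'$.
Since $\binom{m}{2}\geq\lfloor3m/2\rfloor-1$, Lemma \ref{lem-reduce} applies. It
gives distinct measures on slices at $x_{a}=c>l_{a}$ that agree up to degree
$\binom{m}{2}-(m-1)=\binom{m-1}{2}$. Their supports are ranked by (R1). Every
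point in either slice has $x_{b}=l_{b}$ for some $b\neq a$, so the measures have a
common floor. This contradicts (i) for $m-1$.

(ii) If the two supports have the same coordinatewise minima, then by (R2) these
form a common floor. Since $\tau(m)\geq\binom{m}{2}$, part (i) gives $\mu=\mu'$.

If the minima differ, then $\mu\neq\mu'$, and we derive a contradiction. Replace
$x$ by $-x$. The supports remain ranked and now their maxima differ. For every
$m\geq2$,
\[
\tau(m)\geq\lfloor3m/2\rfloor\quad\text{and}\quad\tau(m)-(m-2)\geq\tau(m-1).
\]
(For $m=2,3,4$ these are checked directly. For $m\geq5$, the first is clear and
the left side of the second is $\tau(m-1)+1$.) Hence Lemma \ref{lem-reduce} gives
distinct measures with ranked supports, in $m-1$ coordinates, that agree up to
degree $\tau(m-1)$. This contradicts (ii) for $m-1$. \hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm-main}:} Part (a) is Proposition
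\ref{prop-moments}(ii). Write $\mu=\mu_{Q,\pi}$ and $W=\supp\mu$.

(b) By (\ref{top}), richness of $Q$ implies
\begin{equation}
f_{\pi}(S)=\max_{x\in W}x(S)\quad\text{for all }S\subset X. \label{envelope}
\end{equation}
So if $Q'$ is also rich and $\mu_{Q',\pi'}=\mu$, then $f_{\pi'}=f_{\pi}$ and
$\pi'=\pi$. It remains to show that $\rho_{d}^{\pi}=\rho_{d'}^{\pi}$ if and only if
$d(A)=d'(A)$ for all $A\in\supp\pi$. The ``if'' is clear. For the converse, let the
utility function $v$ represent $d$. If $\rho_{d}^{\pi}=\rho_{d'}^{\pi}$, then
\[
\sum_{A}\pi(A)\,[v(d(A))-v(d'(A))]=0.
\]
Every term is nonnegative, so every term is zero.

(c) Let $\mu_{Q',\pi'}=\mu$ and $d'\in\supp Q'$. Then
$\rho_{d'}^{\pi'}=\rho_{d}^{\pi}$ for some $d\in\supp Q$. For $S\in U(d')$, apply
(\ref{top}) to $\pi'$ to see that this point maximizes $x(S)$ over $W$. By
(\ref{envelope}), $\rho_{d}^{\pi}(S)=f_{\pi}(S)$, and then (\ref{strict}) gives
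$S\in U(d)$. Hence $d'=d$. Thus each atom of $\mu$ comes from a single ranking,
the same one in both structures, and $Q'=Q$. Now (b) gives $\pi'=\pi$.

For necessity, let $\pi$ have full support, and suppose that $S$ is a top set of no
ranking in $\supp Q$. Then $S\neq\varnothing,X$. Change $f_{\pi}$ slightly at $S$
and nowhere else. M\"{o}bius inversion yields some $\pi'\neq\pi$ with total mass
one, which is positive if the change is small. By (\ref{top}),
$\rho_{d}^{\pi'}=\rho_{d}^{\pi}$ for all $d\in\supp Q$. So $(Q,\pi')$ rationalizes
the same data.

Finally, we show that $\tau(n)$ cannot be reduced. Let $n\geq4$, and let $\pi$ be
uniform on $\A$. Then the $\rho_{d}^{\pi}$ are the $n!$ permutations of one vector
$z$. For a polynomial $p$, the sum $\sum_{d}\sgn(d)\,p(\rho_{d}^{\pi})$ is the
antisymmetrization of $p$, evaluated at $z$. An antisymmetric polynomial is
divisible by
\[
V(x)=\prod_{i<j}(x_{i}-x_{j}),
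\]
so the sum is zero if $\deg p<\binom{n}{2}$. Hence any full-support $Q$ and its
small perturbations $Q+\eta\sgn$ generate the same $\lambda_{T}$ for
$T<\binom{n}{2}$.

For $n=2$ and $n=3$, the full-support structures form open sets of dimension $3$
and $11$. The symmetric arrays $\lambda_{\tau(n)-1}$ lie in affine spaces of
dimension $2$ and $9$. By invariance of domain, the continuous map from
structures to data is not injective. In all cases, the proof of (c) shows that the
two structures induce different measures $\mu$, so (a) fails as well.
\hfill$\blacksquare$

\medskip

\noindent\textbf{Remark:} Once $\pi$ is known and charges pairs, $Q$ has a closed
form. If $d$ ranks $a_{1}\succ\dots\succ a_{n}$, let
$S_{ij}=\{a_{1},\dots,a_{i-1},a_{j}\}$ and
\[
p_{d}(x)=\prod_{i<j}\big(f_{\pi}(S_{ij})-x(S_{ij})\big).
\]
No $S_{ij}$ is a top set of $d$. Any other ranking has some $S_{ij}$ as a top set,
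as one sees at the first position where it departs from $d$. Therefore
$Q(d)=\int p_{d}\,d\mu\,/\,p_{d}(\rho_{d}^{\pi})$. The numerator is a linear
function of the data, using one period for each pair of alternatives.

\medskip

\noindent\textbf{Remark:} A panel of quadratic length is needed for \emph{every}
$\pi$, even if $\pi$ is known. The array $\lambda_{T}$ is linear in $Q$ and has at
most $\binom{T+n-1}{n-1}$ distinct entries. Identification of a full-support $Q$
therefore requires $(T+n-1)^{n-1}\geq n!\,(n-1)!$. Since
$(n-1)!\geq(n/e)^{n-1}$, this implies $T\geq n^{2}/e^{2}-n+1$.

\bigskip

The first example below shows how the data separate two populations. The second
shows that the full $\binom{n}{2}$ periods are needed throughout a standard model
of attention.

\medskip

\noindent\textbf{Example 1 (cycles)}: This specification is from Azrieli and
Rehbeck (2023). Let $X=\{a,b,c\}$, and let $\pi$ give probability $1/4$ to each
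pair and to $X$. Then everyone chooses her best alternative with probability $3/4$
and her second best with probability $1/4$. Let $Q$ be uniform on the rankings
$abc,bca,cab$, and let $Q'$ be uniform on the other three. The two populations
generate the same $\lambda_{1}$ and the same $\lambda_{2}$. But
$\lambda_{3}(a,a,b)$ equals $3/64$ under $Q$ and $1/64$ under $Q'$. Both
distributions are rich. Thus four periods distinguish each of them from every
other structure, whatever its menu distribution.

\medskip

\noindent\textbf{Example 2 (independent consideration)}: As in Manzini and Mariotti
(2014), let each $a$ be considered independently with probability
$1-q_{a}\in(0,1)$, and condition on the menu being nonempty. We claim that no
full-support $Q$ is identified when $T<\binom{n}{2}$, even if the $q_{a}$s are
known.

After a rescaling of each coordinate, $\rho_{d}^{\pi}$ becomes the vector $y$ with
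$y_{a}=\prod_{b\succ a}q_{b}$. Summing along the ranking gives the telescoping
identities\footnote{The polynomials $g_{k}$ are generalized power sums; see
Etingof and Rains (2015) for this class.}
\[
g_{k}(y):=\sum_{a}(1-q_{a}^{k})\,y_{a}^{k}=1-\prod_{a}q_{a}^{k},\qquad
k=1,\dots,n.
\]
Suppose that all $g_{k}$ vanish at some $y\in\mathbb{C}^{X}$. By Newton's
identities, $(y_{a})$ and $(q_{a}y_{a})$ are the same multiset. Comparing largest
moduli gives $y=0$. By the appendix, the quotient of the polynomial ring by
$(g_{1},\dots,g_{n})$ then has a homogeneous basis of $n!$ elements, one of which
has degree $\binom{n}{2}$.

On our $n!$ points each $g_{k}$ is constant. Induction on degree shows that every
polynomial of degree below $\binom{n}{2}$ agrees there with a combination of the
other $n!-1$ basis elements. So some nonzero signed measure on $\D$ integrates all
these polynomials to zero. Adding a small multiple of it to $Q$ leaves
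$\lambda_{T}$ unchanged.

\section{Identifying preferences when menus depend on them}\label{sec-dep}

Attention and availability are often related to tastes. If ranking $d$ may have
an arbitrary menu distribution $\pi_{d}$, then no panel identifies $Q$, because
singleton menus reproduce any choice probabilities. We describe two kinds of
dependence under which identification survives.

The first needs no new argument. Write $\rho_{d}=\rho_{d}^{\pi_{d}}$, and call
$(Q,\{\pi_{d}\})$ \emph{aligned} if
\begin{equation}
\rho_{d}(S)\geq\rho_{d'}(S)\quad\text{whenever }d,d'\in\supp Q\text{ and }
S\in U(d). \label{aligned}
\end{equation}
The support of $\mu=\sum_{d}Q(d)\delta_{\rho_{d}}$ is then ranked. By Proposition
\ref{prop-moments}, $\tau(n)$ periods determine $\mu$ among aligned structures.
Suppose also that $Q$ is rich and that (\ref{aligned}) is strict when
$S\notin U(d')$. Then the sets $S$ for which $\rho_{d}$ maximizes $x(S)$ over
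$\supp\mu$ are exactly the top sets of $d$. As in the proof of Theorem
\ref{thm-main}(c), it follows that \emph{$Q$ is point identified among all aligned
structures}.

For example, let an individual draw her menu from a common $\pi$ with probability
$1-\theta$. With probability $\theta$ she searches, and the best element of the
resulting menu is her $j$th favorite with probability $z_{j}$, where
$z_{1}\geq\dots\geq z_{n}$. This structure is aligned, and strictly so if
$\theta<1$ and $\pi$ charges pairs. The analyst need not know $\pi$, $\theta$ or
$z$.

The second kind of dependence works through unobserved groups, such as
neighborhoods or cognitive types. A \emph{$K$-class structure} consists of
probabilities $\alpha_{1},\dots,\alpha_{K}$ and structures $(Q_{k},\pi_{k})$, one
for each class. Class membership is permanent and unobserved, so that the data are
the moments of
\[
\mu=\sum_{k}\alpha_{k}\,\mu_{Q_{k},\pi_{k}}.
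\]
In the population, menus may then be correlated both with preferences and over
time.

Call such a structure \emph{regular} if every $\alpha_{k}$ is positive, every
$Q_{k}$ has full support, every $\pi_{k}$ charges pairs, and, for $k\neq k'$ and
all $d,d'$, the vectors $\rho_{d}^{\pi_{k}}$ and $\rho_{d'}^{\pi_{k'}}$ differ in
at least three coordinates. For $n\geq3$, the irregular structures lie in finitely
many hyperplanes of the parameter space.

\begin{thm}\label{thm-classes}
Let $n\geq3$. If $T\geq\binom{n}{2}+(2K-1)n$, then any two $K$-class structures
that generate the same $\lambda_{T}$ have the same $\mu$. If one of them is
regular, then they coincide up to a relabeling of the classes. For
$T<\binom{n}{2}+(K-1)n$, both conclusions fail for some regular structures.
\end{thm}

Thus the required length is determined to within a factor of two, and each
additional class adds only $2n$ periods to the sufficient length.

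\begin{lem}\label{lem-union}
Let $H$ have $m$ coordinates, and let $W\subset H$ be a union of $L\geq1$ ranked
sets. If a signed measure $\sigma$ on $W$ integrates every polynomial of degree at
most $\binom{m}{2}+(L-1)m$ to zero, then $\sigma=0$.
\end{lem}

\noindent\textbf{Proof:} Use induction on $m+L$. The cases $m=1$ and
$W=\varnothing$ are trivial. Let $u$ be the coordinatewise maximum of a nonempty
one of the ranked sets. By (R2), $p=\prod_{a}(u_{a}-x_{a})$ vanishes on that set.
Hence $p\sigma=0$: this is immediate if $L=1$, and otherwise follows from the case
$(m,L-1)$. So $\sigma$ is carried by the hyperplanes
$H_{j}=\{x_{a_{j}}=u_{a_{j}}\}$, where $a_{1},\dots,a_{m}$ lists the coordinates.

If $\sigma\neq0$, let $j$ be the last index for which its restriction to
$H_{j}\setminus\bigcup_{i<j}H_{i}$ is nonzero. Then
$\prod_{i<j}(u_{a_{i}}-x_{a_{i}})\,\sigma$ is a nonzero signed measure on a slice of
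$W$, which by (R1) is a union of $L$ ranked sets. It integrates every polynomial of
degree at most $\binom{m-1}{2}+(L-1)m$ to zero. This contradicts the case
$(m-1,L)$. \hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm-classes}:} For the first claim, apply
Lemma \ref{lem-union} with $L=2K$ to the difference of the two measures.

Let the first structure be regular. Then $\mu$ has $K\,n!$ atoms. A class supplies
at most $n!$ atoms, so each class of the second structure supplies exactly $n!$, one
for each ranking, and no atom is shared between its classes. Interchanging two
adjacent alternatives in a ranking changes at most two choice probabilities, and
such interchanges connect all rankings. By regularity, the atoms of each class of
the second structure therefore lie within one class of the first, and they exhaust
it. This matches the classes, their weights, and their measures
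$\mu_{Q_{k},\pi_{k}}$. Now apply Theorem \ref{thm-main}(c) to each class.

For the last claim, take $\pi(A)=\beta_{|A|}>0$. Each individual then chooses her
$j$th favorite with probability $z_{j}=\sum_{s}\beta_{s}\binom{n-j}{s-1}$. This
system is triangular, so $z$ ranges over an open subset of $\{\sum_{j}z_{j}=1\}$,
and its coordinates are distinct. Fix one such $z$ and small distinct numbers
$\eta_{1},\dots,\eta_{K}$. Let $z^{k}$ be the vector of roots, near $z$, of
$\prod_{j}(\xi-z_{j})=\eta_{k}$, and let $\pi_{k}$ be the corresponding menu
distribution. Different $z^{k}$ have no coordinate value in common. So any positive
weights and full-support $Q_{k}$s give a regular structure.

The $z^{k}$ share their first $n-1$ elementary symmetric functions, and the $n$th
is affine in $\eta_{k}$. If $\deg p<\binom{n}{2}+(K-1)n$, then the
antisymmetrization of $p$ is $V$ times a symmetric polynomial of degree below
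$(K-1)n$. The value of the latter at $z^{k}$ is a polynomial in $\eta_{k}$ of degree
at most $K-2$ (it is zero if $K=1$). Choose $c\neq0$ in $\R^{K}$ with
$\sum_{k}c_{k}V(z^{k})\eta_{k}^{i}=0$ for $0\leq i\leq K-2$. Adding a small multiple
of $c_{k}\sgn(d)$ to each $\alpha_{k}Q_{k}(d)$ changes $\mu$ but not $\lambda_{T}$.
\hfill$\blacksquare$

\section{Concluding extensions}\label{sec-conclude}

We finish by relaxing the benchmark in two more directions. The first shows that
unobserved variation over time can shorten the required panel from quadratic to
linear length. The second shows that, in long panels, identification of $Q$ does not
depend on the model of menus being exactly right.

\subsection{Menus that change over time}\label{sec-time}

Let menus in period $t$ be drawn from an unknown $\pi_{t}$, independently across
periods and of preferences. Then $\rho_{d}^{\pi_{t}}(a_{t})$ replaces
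$\rho_{d}^{\pi}(a_{t})$ in (\ref{panel}).

\begin{thm}\label{thm-time}
Let $T\geq2n-1$. For all $(\pi_{1},\dots,\pi_{T})$ outside a closed set of measure
zero, and for every full-support $Q$, the data determine $Q$ and all the
$\pi_{t}$s uniquely. If $T<n-n/\ln n$, then no full-support $Q$ is identified, even
when the $\pi_{t}$s are known.
\end{thm}

\noindent\textbf{Proof:} For a block $B$ of periods, let $M_{B}$ be the
$n^{|B|}\times n!$ matrix with columns $\bigotimes_{t\in B}\rho_{d}^{\pi_{t}}$. We
first show that $M_{B}$ can have rank $n!$ when $|B|=n-1$.

Fix $o\in X$ and index the periods in $B$ by the alternatives $a\neq o$. Let
$\pi_{a}$ be uniform on the pairs that contain $a$. As functions of $d$, the
coordinates of $\rho_{d}^{\pi_{a}}$ span the constants and the indicators of
$b\succ a$ for $b\neq a$. Hence they also span the indicators of $a\succ b$. Given a
ranking $d^{0}$ and $a\neq o$, let $b(a)$ be the alternative adjacent to $a$ in
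$d^{0}$ on the side of $o$. The pairs $\{a,b(a)\}$ are all the adjacent pairs of
$d^{0}$, so
\[
\mathbf{1}_{d=d^{0}}=\prod_{a\neq o}
\mathbf{1}_{d\text{ agrees with }d^{0}\text{ on }\{a,b(a)\}}.
\]
This function lies in the row space of $M_{B}$, which therefore has rank $n!$. The
minors of $M_{B}$ are polynomials in the $\pi_{t}$s, so the rank is $n!$ outside a
closed null set.

Split the periods into two blocks of length $n-1$ and a nonempty third block.
Exclude the closed null set on which one of the first two matrices has rank below
$n!$ or some $\pi_{t}$ fails to charge pairs. The columns of the third matrix are
then distinct probability vectors, so no two are proportional. Apply Kruskal's
theorem (see the appendix), with the weights $Q(d)$ absorbed into the third matrix.
Since all columns of the $M_{B}$s sum to one, any other rationalization
$(Q',\pi_{1}',\dots,\pi_{T}')$ has the same weights and the same vectors of choice
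probabilities, up to a permutation of $\D$. Thus
$\mu_{Q',\pi_{t}'}=\mu_{Q,\pi_{t}}$ for every $t$, and Theorem \ref{thm-main}(c)
gives $Q'=Q$ and $\pi_{t}'=\pi_{t}$.

If $T<n-n/\ln n$, then $n^{T}<(n/e)^{n}<n!$. The linear map from $Q$ to
$\lambda_{T}$ then has a nonzero kernel, whose elements have total mass zero.
\hfill$\blacksquare$

\subsection{Contaminated menus}

Epstein and Patel (2024) consider $\epsilon$-contaminations of known focal
distributions. Here the focal distribution can be unknown. Let each individual
draw her menus independently from
\[
(1-\epsilon)\pi+\epsilon\widetilde{\pi},
\]
where $\pi$ is common and $\widetilde{\pi}$ is specific to her. The joint
distribution of $(d,\widetilde{\pi})$ is unrestricted. The analyst knows only
$\epsilon$.

\begin{prop}
If $Q$ is rich and $(1-\epsilon)\pi(\{a,b\})>2\epsilon$ for all $a\neq b$, then an
infinite panel point identifies $Q$ among all $\epsilon$-contaminated structures.
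\end{prop}

\noindent\textbf{Proof:} Moments determine a measure on the simplex. So the data
determine the distribution of the individual choice probabilities $x$, and hence the
essential supremum $M(S)$ of $x(S)$. Define
\[
\mathcal{U}(x)=\{S:x(S)\geq M(S)-\epsilon\}.
\]
In any rationalizing structure, with focal distribution $\pi'$ say, (\ref{top})
gives $M(S)\leq(1-\epsilon)f_{\pi'}(S)+\epsilon$. It also gives
$x(S)\geq(1-\epsilon)f_{\pi'}(S)$ for $S\in U(d)$. Therefore
$U(d)\subset\mathcal{U}(x)$.

In the true structure, richness gives $M(S)\geq(1-\epsilon)f_{\pi}(S)$. If
$S\notin U(d)$, then (\ref{strict}) yields
\[
x(S)<(1-\epsilon)f_{\pi}(S)-2\epsilon+\epsilon\leq M(S)-\epsilon.
\]
Hence $\mathcal{U}(x)$ is almost surely the collection of top sets of a single
ranking. Every rationalizing structure must attribute that ranking to $x$.
\hfill$\blacksquare$

\appendix

\section{Appendix: Facts used in the proofs}

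\noindent\textbf{Ranked sets.} Let $W$ be ranked, and fix $w\in W$ together with a
ranking as in the definition. A maximizer over $W$ is also a maximizer over any
subset that contains it, so subsets are ranked. Since $x(Y)$ is constant, $w$
minimizes $x(Y\setminus S)$ for each top set $S$. The complements of the top sets
are the top sets of the reversed ranking, so $-W$ is ranked. For a slice at
$x_{a}=c$, delete $a$ from the ranking. The new top sets have the form
$S\setminus\{a\}$, with $S$ an old top set, and on the slice
$x(S)-x(S\setminus\{a\})$ is constant. This proves (R1). Finally, $w$ maximizes the
coordinate that it ranks first and minimizes the one that it ranks last, which is
(R2).

\medskip

\noindent\textbf{Complete intersections.} Let $g_{1},\dots,g_{n}$ be real
homogeneous polynomials in $n$ variables, of degrees $k_{1},\dots,k_{n}$, whose only
common complex zero is the origin. Then the quotient of the polynomial ring by
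$(g_{1},\dots,g_{n})$ has Hilbert series
$\prod_{i}(1+\xi+\dots+\xi^{k_{i}-1})$; that is, the coefficient of $\xi^{j}$ is the
dimension in degree $j$ (Stanley 1978, section 3). For $k_{i}=i$, the total
dimension is $n!$ and the dimension in degree $\binom{n}{2}$ is one.

\medskip

\noindent\textbf{Kruskal's theorem.} Suppose that
\[
\sum_{i=1}^{r}u_{i}\otimes v_{i}\otimes w_{i}
=\sum_{i=1}^{r}u_{i}'\otimes v_{i}'\otimes w_{i}',\qquad r\geq2.
\]
Assume that the $u_{i}$ are linearly independent, that the $v_{i}$ are linearly
independent, and that every two of the $w_{i}$ are linearly independent. Then the
summands on the right are a permutation of those on the left. This is a special case
of Kruskal (1977, Theorem 4a); see also Rhodes (2010).

\begin{thebibliography}{99}

\bibitem{AA} Abaluck J. and Adams-Prassl A. What do consumers consider before they
choose? Identification from asymmetric demand responses. \textit{Quart. J. Econ.}
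(2021) 136, 1611--1663.

\bibitem{AK} Aguiar V.H. and Kashaev N. Identification and estimation of discrete
choice models with unobserved choice sets. \textit{J. Bus. Econ. Statist.} (2025)
43, 204--215.

\bibitem{AMR} Allman E.S., Matias C. and Rhodes J.A. Identifiability of parameters
in latent structure models with many observed variables. \textit{Ann. Statist.}
(2009) 37, 3099--3132.

\bibitem{AR} Azrieli Y. and Rehbeck J. Marginal stochastic choice. Working paper,
2023. arXiv:2208.08492.

\bibitem{BCMT} Barseghyan L., Coughlin M., Molinari F. and Teitelbaum J.C.
Heterogeneous choice sets and preferences. \textit{Econometrica} (2021) 89,
2015--2048.

\bibitem{DMMT} Dardanoni V., Manzini P., Mariotti M. and Tyson C.J. Inferring
cognitive heterogeneity from aggregate choices. \textit{Econometrica} (2020) 88,
1269--1296.

\bibitem{DMMPT} Dardanoni V., Manzini P., Mariotti M., Petri H. and Tyson C.J.
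Mixture choice data: revealing preferences and cognition. \textit{J. Pol. Econ.}
(2023) 131, 687--715.

\bibitem{EP} Epstein L.G. and Patel K. Identifying heterogeneous decision rules from
choices when menus are unobserved. arXiv:2405.09500, 2024.

\bibitem{ER} Etingof P. and Rains E. On Cohen-Macaulayness of algebras generated by
generalized power sums (with an appendix by M. Feigin). arXiv:1507.07485, 2015.

\bibitem{F} Fishburn P.C. Stochastic utility, in \textit{Handbook of Utility Theory
1}, S. Barber\`{a}, P. Hammond and C. Seidl eds. Kluwer, 1998.

\bibitem{HK} Heged\"{u}s G. and K\'{a}rolyi G. Covering the permutohedron by affine
hyperplanes. arXiv:2305.06202, 2023.

\bibitem{H} Hirschowitz A. La m\'{e}thode d'Horace pour l'interpolation \`{a}
plusieurs variables. \textit{Manuscripta Math.} (1985) 50, 337--388.

\bibitem{KMMP} Kops C., Manzini P., Mariotti M. and Pasichnichenko I. Identifying
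behavioral types. arXiv:2602.10756, 2026.

\bibitem{K} Kruskal J.B. Three-way arrays: rank and uniqueness of trilinear
decompositions, with application to arithmetic complexity and statistics.
\textit{Linear Algebra Appl.} (1977) 18, 95--138.

\bibitem{MM} Manzini P. and Mariotti M. Stochastic choice and consideration sets.
\textit{Econometrica} (2014) 82, 1153--1176.

\bibitem{R} Rhodes J.A. A concise proof of Kruskal's theorem on tensor
decomposition. \textit{Linear Algebra Appl.} (2010) 432, 1818--1824.

\bibitem{Sh} Shapley L.S. Cores of convex games. \textit{Int. J. Game Theory} (1971)
1, 11--26.

\bibitem{St} Stanley R.P. Hilbert functions of graded algebras. \textit{Adv. Math.}
(1978) 28, 57--83.

\bibitem{VSa} Vandermeulen R.A. and Saitenmacher R. Generalized identifiability
bounds for mixture models with grouped samples. arXiv:2207.11164, 2022.

\bibitem{VSc} Vandermeulen R.A. and Scott C.D. An operator theoretic approach to
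nonparametric mixture models. \textit{Ann. Statist.} (2019) 47, 2704--2733.

\end{thebibliography}
\end{document}
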